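\documentclass[a4paper,11pt]{article}

\usepackage{latexsym,amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\title{\textsf{Quantum Griffiths inequalities for arbitrary spin}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\al}{\mathfrak{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\He}{H_{\mathrm{ext}}}
\newcommand{\BbbN}{\mathbb{N}}
\newcommand{\BbbZ}{\mathbb{Z}}
\newcommand{\BbbC}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Proof}{\noindent{\it Proof.} }

\newtheorem{define}{Definition}[section]
\newtheorem{Thm}[define]{Theorem}
\newtheorem{Prop}[define]{Proposition}
\newtheorem{lemm}[define]{Lemma}
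\newtheorem{rem}[define]{Remark}
\newtheorem{coro}[define]{Corollary}
\newtheorem{example}{Example}

\begin{document}
\maketitle

\begin{abstract}
We prove the second Griffiths inequality for the quantum XY model with arbitrary spins and many-body couplings, at every temperature. It was known for spin $1/2$, and for spin $1$ in the ground state. The proof writes the trace over two copies of a spin as a difference of two positive traces, one of which dominates the other. As an application, the state with $+$ boundary condition has an infinite-volume limit on all local observables. We then show that the result is sharp. For the XYZ ferromagnet of any spin in a longitudinal field, the second inequality holds if and only if one of the two transverse couplings vanishes. In particular, it is false for the quantum Heisenberg ferromagnet. For spin $1/2$ it fails even in zero field.
\end{abstract}

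\section{Introduction}

The Ising ferromagnet on a finite set $\Lambda$ has the energy
\begin{align}
H(\sigma)=-\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y-\sum_x h_x\sigma_x,\qquad \sigma\in\{-1,+1\}^{\Lambda},
\end{align}
where $J_{xy}\ge 0$ and $h_x\ge 0$. Write $\la\cdot\ra_\beta$ for its thermal average and $\sigma_A=\prod_{x\in A}\sigma_x$. By the work of Griffiths \cite{Gri} and of Kelly and Sherman \cite{KS}, all $A,B\subseteq\Lambda$ satisfy two inequalities.
\begin{itemize}
\item First Griffiths inequality: $\la\sigma_A\ra_\beta\ge 0$.
\item Second Griffiths inequality:
\begin{align}
\la\sigma_A\sigma_B\ra_\beta\ge\la\sigma_A\ra_\beta\la\sigma_B\ra_\beta.\label{GII}
\end{align}
\end{itemize}
Ginibre \cite{Gin} derived (\ref{GII}) from a positivity property of two copies of the system, and pointed out that his scheme also makes sense for noncommuting observables. The difficulty is to verify that property. Miyao \cite{Miy} does so by finding a self-dual cone in the doubled Hilbert space that is preserved by the semigroup and by the observables. He treats in this way the quantum Ising, rotor, Bose--Hubbard and Hubbard models.

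For quantum spin systems, two questions have remained. The first concerns the size of the spin. Gallavotti \cite{Gal} proved the second inequality for the spin-$1/2$ XY model with pair interactions, and more general interactions were treated in \cite{Suz,PM,BLU1}. The quantum Ising model of \cite{Miy} also has spin $1/2$. To our knowledge, the best result for the XY model with higher spin is due to Benassi, Lees and Ueltschi \cite{BLU1}. It covers spin $1$ in the limit $\beta\to\infty$.

The second question concerns the Heisenberg ferromagnet. Hurst and Sherman \cite{HS} found a chain of three spins whose correlations are not monotone in the isotropic couplings. Such a coupling multiplies all three spin components at once, so this leaves room for inequalities between individual components. Those do hold for the classical Heisenberg ferromagnet \cite{Dun,KPV,MP}. The quantum problem is listed as open in \cite[Section 1]{Miy} and \cite[Section 1]{BLU2}.

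We answer both questions.
\begin{itemize}
\item[(a)] The second inequality holds for the XY model with arbitrary spins, at every temperature, in the multi-time form of \cite{Miy} (Theorem \ref{XYmain}). As a consequence, the $+$ state converges on every local observable (Theorem \ref{Limit}). This convergence was posed as a problem in \cite[Section 2]{BLU1} for spin $1/2$.
\item[(b)] For every spin, the second inequality fails as soon as the third spin component is coupled too, however weakly (Theorem \ref{Class}). For spin $1/2$, it fails in zero field, and a correlation function can decrease when a magnetic field is increased (Theorem \ref{Half}).
\end{itemize}

For (a), we do not look for a positive basis in the doubled space. We realize that space as a quotient of a larger one, where a positive basis is evident. A trace on the quotient is then a difference of two sums of positive terms, and we compare the sums term by term. For (b), we compute leading coefficients in the limits of strong field and weak coupling. No numerical computation is used.

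Section \ref{SecGen} contains the general theory. Section \ref{SecXY} applies it to the XY model, and Section \ref{SecH} treats the Heisenberg model. Section \ref{SecC} lists what we have not decided. Appendix \ref{App} proves a perturbation lemma used in Sections \ref{SecXY} and \ref{SecH}.

\section{General theory}\label{SecGen}

All vector spaces in this section are complex and finite-dimensional.

\subsection{Trace positivity}

\begin{define}{\rm
Let $\G$ be a set of linear operators on a vector space $\mathfrak{X}$. A {\it word} in $\G$ is a finite product of elements of $\G$; the empty product $\one$ is included. We write $\al(\G)$ for the closure of the conical hull of the words. We call $\G$ {\it trace positive} if $\Tr\,W\ge 0$ for every word $W$. $\diamondsuit$}
\end{define}

The cone $\al(\G)$ is stable under sums and products, and hence under $W\mapsto \ex^{sW}$ for $s\ge 0$. If $\G$ is trace positive, the trace is nonnegative on $\al(\G)$.

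\begin{Prop}\label{Tensor}
Let $\Lambda$ be finite, and let $\G_x$ be trace positive on $\mathfrak{X}_x$ for each $x\in\Lambda$. Then $\bigcup_x\G_x$, regarded as a set of operators on $\bigotimes_x\mathfrak{X}_x$, is trace positive.
\end{Prop}
\Proof A word in the union is a tensor product of words in the sets $\G_x$, so its trace factorizes. $\Box$
\medskip

Our criterion for trace positivity is the following condition.
\begin{itemize}
\item[{\bf (D)}] There are vector spaces $\mathfrak{K}$ and $\mathfrak{K}'$ with bases indexed by $M$ and $M'$, an injection $\iota:M'\to M$, and an exact sequence
\begin{align}
0\longrightarrow\mathfrak{K}'\stackrel{\kappa}{\longrightarrow}\mathfrak{K}\stackrel{\pi}{\longrightarrow}\mathfrak{X}\longrightarrow 0 .
\end{align}
For each $G\in\G$ there are operators $\hat G$ on $\mathfrak{K}$ and $\hat G'$ on $\mathfrak{K}'$ such that
\begin{itemize}
\item[(i)] $\pi\hat G=G\pi$ and $\hat G\kappa=\kappa\hat G'$;
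\item[(ii)] the matrix of $\hat G$ has nonnegative entries;
\item[(iii)] $|\hat G'_{mn}|\le\hat G_{\iota(m)\iota(n)}$ for all $m,n\in M'$.
\end{itemize}
\end{itemize}

\begin{Thm}[Domination principle]\label{Dom}
Assume {\bf (D)}. Then $\G$ is trace positive.
\end{Thm}
\Proof The empty word has positive trace. Let $W=G_1\cdots G_k$ with $k\ge1$, and put $\hat W=\hat G_1\cdots\hat G_k$ and $\hat W'=\hat G_1'\cdots\hat G_k'$. By (i), $\hat W$ leaves $\kappa\mathfrak{K}'$ invariant, acts there as $\hat W'$, and induces $W$ on the quotient. Hence
\begin{align}
\Tr\,W=\Tr\,\hat W-\Tr\,\hat W'.
\end{align}
With the convention $m_{k+1}=m_1$, conditions (iii) and (ii) give
\begin{align}
|\Tr\,\hat W'|\le\sum_{m_1,\dots,m_k\in M'}\prod_{j=1}^k(\hat G_j)_{\iota(m_j)\iota(m_{j+1})}
\le\sum_{m_1,\dots,m_k\in M}\prod_{j=1}^k(\hat G_j)_{m_jm_{j+1}}=\Tr\,\hat W .
\end{align}
This proves the claim if $\Tr\,\hat W'$ is real. We therefore understand, as part of {\bf (D)}, that the matrices $\hat G'$ are real. $\Box$

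\subsection{Second inequality}

Let $H$ and $H'$ be self-adjoint operators on a Hilbert space $\h$. We set
\begin{align}
\la O\ra_\beta=\Tr[O\,\ex^{-\beta H}]\big/\Tr[\ex^{-\beta H}],\qquad O(s)=\ex^{-sH}O\,\ex^{sH},
\end{align}
and write $\la\cdot\ra'_\beta$ for the thermal average of $H'$. On $\h\otimes\h$, let $\He=H\otimes\one+\one\otimes H'$. Its thermal average is denoted by $\lla\cdot\rra_\beta$, and $W(s)=\ex^{-s\He}W\ex^{s\He}$.

\begin{Thm}\label{Abst}
Let $\G$ be trace positive on $\h\otimes\h$, and assume that $\ex^{-s\He}\in\al(\G)$ for all $s\ge 0$. Then
\begin{align}
\lla W_1(s_1)W_2(s_2)\cdots W_n(s_n)\rra_\beta\ge 0\label{AbstIneq}
\end{align}
for all $W_1,\dots,W_n\in\al(\G)$ and $0\le s_1\le\dots\le s_n\le\beta$.
\end{Thm}
\Proof Up to a positive factor, the left side is the trace of
\begin{align}
\ex^{-s_1\He}W_1\ex^{-(s_2-s_1)\He}W_2\cdots W_n\ex^{-(\beta-s_n)\He}\in\al(\G).\qquad\Box
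\end{align}

\begin{rem}{\rm
\begin{itemize}
\item[(i)] Trace positivity is Ginibre's hypothesis \cite{Gin}, and Theorem \ref{Abst} is his argument. The new ingredient is Theorem \ref{Dom}.
\item[(ii)] In \cite[Theorem 2.15]{Miy}, the semigroup and the observables preserve a self-dual cone that contains an orthonormal basis. Their matrices in that basis are then nonnegative. In finite dimensions, this is the case $\mathfrak{K}'=0$ of {\bf (D)}.
\item[(iii)] For fixed $s_j$, we can let $\beta\to\infty$ in (\ref{AbstIneq}). The limit is the normalized trace over the ground states, so uniqueness of the ground state is not needed. $\diamondsuit$
\end{itemize}}
\end{rem}

\subsection{Two families of observables}

For an operator $O$ on $\h$, put $O_\pm=O\otimes\one\pm\one\otimes O$. As in \cite{BLU1}, we use the identity
\begin{align}
(OO')_\pm=\tfrac12\big(O_+O'_\pm+O_-O'_\mp\big).\label{Prod}
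\end{align}

\begin{lemm}\label{Two}
Let $\mathcal{Z}$ and $\mathcal{X}$ be sets of operators on $\h$, and let
\begin{align}
\G=\{Z_+,\,Z_-\mid Z\in\mathcal{Z}\}\cup\{X_+,\,-X_-\mid X\in\mathcal{X}\}.\label{DefG}
\end{align}
If $Z\in\al(\mathcal{Z})$ and $X\in\al(\mathcal{X})$, then $Z_+$, $Z_-$, $X_+$, $-X_-$ and $Z\otimes X\pm X\otimes Z$ belong to $\al(\G)$.
\end{lemm}
\Proof For words $Z$ and $X$, the first four assertions follow from (\ref{Prod}) by induction on the length. They extend to the cones by linearity and continuity. Finally,
\begin{align}
Z\otimes X+X\otimes Z&=\tfrac12\big(Z_+X_++Z_-(-X_-)\big),\\
Z\otimes X-X\otimes Z&=\tfrac12\big(Z_-X_++Z_+(-X_-)\big).\qquad\Box
\end{align}

\section{Quantum XY model}\label{SecXY}

\subsection{Results}

Let $\Lambda$ be a finite set. Each site $x$ carries a spin of size $S_x\in\{\frac12,1,\frac32,\dots\}$, with components $S_x^{(1)},S_x^{(2)},S_x^{(3)}$. The Hilbert space is $\h=\bigotimes_{x\in\Lambda}\BbbC^{2S_x+1}$. Let $\BbbN_0=\{0,1,2,\dots\}$. For $A\in\BbbN_0^\Lambda$, put
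\begin{align}
S_A^{(j)}=\prod_{x\in\Lambda}\big(S_x^{(j)}\big)^{A_x}.
\end{align}
We place the interaction in the $1$--$3$ plane:
\begin{align}
H=-\sum_{A}\Big(J_AS_A^{(3)}+K_AS_A^{(1)}\Big),\label{HXY}
\end{align}
where the sum is finite and the couplings are real. The ferromagnetic condition is
\begin{itemize}
\item[{\bf (J)}] $J_A\ge0$ and $K_A\ge0$ for all $A$.
\end{itemize}
For $j=1,3$, let $\al_j=\al(\{S_x^{(j)}\mid x\in\Lambda\})$. This cone contains every polynomial in the $S_x^{(j)}$ with nonnegative coefficients.

\begin{Thm}[Second Griffiths inequality]\label{XYmain}
Assume {\bf (J)} and take $H'=H$. Let $Z_1,\dots,Z_n\in\al_3$, $X_1,\dots,X_n\in\al_1$ and $\ve_1,\dots,\ve_n\in\{\pm1\}$. For all $0\le s_1\le\dots\le s_n\le\beta$,
\begin{align}
\Big\la\!\!\Big\la\prod_{j=1}^{n}\Big[Z_j(s_j)\otimes X_j(s_j)+\ve_jX_j(s_j)\otimes Z_j(s_j)\Big]\Big\ra\!\!\Big\ra_\beta\ge0,\label{Multi}
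\end{align}
where $j$ increases from left to right. In particular, for $Z,Z'\in\al_3$, $X,X'\in\al_1$ and $0\le s\le t\le\beta$,
\begin{align}
\la Z(s)Z'(t)\ra_\beta&\ge\la Z\ra_\beta\la Z'\ra_\beta,\label{ZZ}\\
\la X(s)X'(t)\ra_\beta&\ge\la X\ra_\beta\la X'\ra_\beta,\label{XX}\\
\la Z(s)X(t)\ra_\beta&\le\la Z\ra_\beta\la X\ra_\beta.\label{ZX}
\end{align}
\end{Thm}

\begin{Thm}[Comparison inequality]\label{Comp}
Let $H$ and $H'$ be of the form (\ref{HXY}), with couplings $(J,K)$ and $(J',K')$. Assume that $|J'_A|\le J_A$ and $|K_A|\le K'_A$ for all $A$. Then
\begin{align}
|\la Z\ra'_\beta|\le\la Z\ra_\beta,\qquad|\la X\ra_\beta|\le\la X\ra'_\beta
\end{align}
for all $Z\in\al_3$ and $X\in\al_1$.
\end{Thm}

\begin{example}{\rm Assume {\bf (J)}.
\begin{itemize}
\item[(i)] Taking $H'=H$ in Theorem \ref{Comp} gives the first inequality: $\la Z\ra_\beta\ge0$ and $\la X\ra_\beta\ge0$.
\item[(ii)] $\la S_B^{(3)}\ra_\beta$ is nondecreasing in each $J_A$ and nonincreasing in each $K_A$. Comparison with $K=0$ recovers Pearce's bound by the Ising model of the same spin \cite{Pea}.
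\item[(iii)] For spin $1/2$, we have $\sigma_x^{(3)}\in\al_3$ and $\frac12(\one+\sigma_x^{(1)})\in\al_1$. Thus (\ref{Multi}) extends \cite[Theorem 4.5]{Miy} to all spins. Inequalities (\ref{ZZ})--(\ref{ZX}) extend the inequalities of \cite[Section 1]{BLU1} to all spins and temperatures.
\item[(iv)] An easy-plane term $D_x(S_x^{(2)})^2$ with $D_x\ge0$ may be added to $H$, because $(S_x^{(2)})^2=S_x(S_x+1)-(S_x^{(1)})^2-(S_x^{(3)})^2$. $\diamondsuit$
\end{itemize}}
\end{example}

We next pass to $\BbbZ^d$. Let $J_A,K_A\ge0$ be given for all finitely supported $A\in\BbbN_0^{\BbbZ^d}$. We assume the following.
\begin{itemize}
\item[{\bf (F)}] Each site lies in the support of only finitely many $A$ with $J_A+K_A>0$.
\end{itemize}
Let $\Omega_x$ be the normalized eigenvector of $S_x^{(3)}$ with eigenvalue $S_x$. For finite $\Lambda\subset\BbbZ^d$, define $H_\Lambda^+$ by summing (\ref{HXY}) over all $A$ whose support meets $\Lambda$, and replacing each factor $(S_x^{(j)})^{A_x}$ with $x\notin\Lambda$ by its expectation in $\Omega_x$. Let $\omega_\Lambda$ be the thermal average of $H_\Lambda^+$ at a fixed $\beta<\infty$.

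\begin{Thm}\label{Limit}
Assume {\bf (J)} and {\bf (F)}. For every local observable $O$, the limit $\lim_{\Lambda\uparrow\BbbZ^d}\omega_\Lambda(O)$ exists and does not depend on the sequence of volumes.
\end{Thm}

In \cite{BLU1}, this was proved for spin $1/2$ and for products of a single spin component.

\subsection{Proof of Theorems \ref{XYmain} and \ref{Comp}}

\subsubsection{A single site}

\begin{Prop}\label{One}
For every spin $S$, the four operators
\begin{align}
G_1=S^{(1)}_+,\qquad G_2=S^{(3)}_-,\qquad G_3=-S^{(1)}_-,\qquad G_4=S^{(3)}_+
\end{align}
form a trace positive set on $\BbbC^{2S+1}\otimes\BbbC^{2S+1}$.
\end{Prop}
\Proof We verify {\bf (D)}. Put $n=2S$. The spin-$S$ representation acts on homogeneous polynomials of degree $n$ in $u_1,u_2$, with
\begin{align}
S^{(1)}=\tfrac12(u_1\partial_{u_2}+u_2\partial_{u_1}),\qquad S^{(3)}=\tfrac12(u_1\partial_{u_1}-u_2\partial_{u_2}).
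\end{align}
We use variables $v_1,v_2$ for the second copy. The doubled space $\mathfrak{X}$ then consists of the polynomials that are homogeneous of degree $n$ in $u$ and of degree $n$ in $v$. Each $G_k$ is a derivation of the polynomial ring.

{\bf Step 1.} Consider the bilinear forms
\begin{align}
\begin{aligned}
w_1&=u_1v_1+u_2v_2,&\qquad w_2&=u_1v_2+u_2v_1,\\
w_3&=u_1v_2-u_2v_1,&\qquad w_4&=u_1v_1-u_2v_2.
\end{aligned}
\end{align}
Up to normalization and sign, they are the basis used for spin $1/2$ in \cite{BLU1}. Indices are taken modulo $4$ from now on. Direct differentiation shows that
\begin{align}
G_kw_k=w_{k+1},\qquad G_kw_{k+1}=w_k,\qquad G_kw_{k+2}=G_kw_{k+3}=0.\label{Cycle}
\end{align}

{\bf Step 2.} Let $\mathscr{P}_\ell$ be the space of homogeneous polynomials of degree $\ell$ in $y_1,\dots,y_4$, with $\mathscr{P}_{-1}=0$. Define
\begin{align}
D_k=y_{k+1}\partial_{y_k}+y_k\partial_{y_{k+1}},\qquad Q=y_1^2-y_2^2+y_3^2-y_4^2.
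\end{align}
Let $\pi:\mathscr{P}_n\to\mathfrak{X}$ be the substitution $y_k\mapsto w_k$, and let $\kappa:\mathscr{P}_{n-2}\to\mathscr{P}_n$ be multiplication by $Q$. The chain rule and (\ref{Cycle}) give $\pi D_k=G_k\pi$. Since $D_kQ=0$, we also have $D_k\kappa=\kappa D_k$.

Every monomial in $\mathfrak{X}$ is a product of $n$ factors $u_iv_j$, and each of these is a linear combination of the $w_k$. So $\pi$ is onto. The map $\kappa$ is injective, and $\pi\kappa=0$ because
\begin{align}
w_1^2-w_4^2=4u_1u_2v_1v_2=w_2^2-w_3^2.
\end{align}
Moreover,
\begin{align}
\dim\mathscr{P}_n-\dim\mathscr{P}_{n-2}=\binom{n+3}{3}-\binom{n+1}{3}=(n+1)^2=\dim\mathfrak{X}.
\end{align}
Hence $0\to\mathscr{P}_{n-2}\to\mathscr{P}_n\to\mathfrak{X}\to0$ is exact. Condition (i) of {\bf (D)} holds with $\hat G_k=D_k$ on $\mathscr{P}_n$ and $\hat G_k'=D_k$ on $\mathscr{P}_{n-2}$.

{\bf Step 3.} We use the monomials $y^m$ as bases. With $e_1,\dots,e_4$ the unit vectors of $\BbbZ^4$,
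\begin{align}
D_ky^m=m_k\,y^{m-e_k+e_{k+1}}+m_{k+1}\,y^{m+e_k-e_{k+1}}.
\end{align}
The coefficients are nonnegative, which gives (ii). They do not decrease when $m$ is replaced by $m+2e_1$, which gives (iii) with $\iota(m)=m+2e_1$. Theorem \ref{Dom} now applies. $\Box$

\subsubsection{Completion of the proofs}\label{Compl}

Let $\G$ be given by (\ref{DefG}) with $\mathcal{Z}=\{S_x^{(3)}\}_{x\in\Lambda}$ and $\mathcal{X}=\{S_x^{(1)}\}_{x\in\Lambda}$. It is trace positive by Propositions \ref{One} and \ref{Tensor}. Under the assumptions of Theorem \ref{Comp}, Lemma \ref{Two} shows that
\begin{align}
-\He=\frac12\sum_A\Big[&(J_A+J_A')\big(S_A^{(3)}\big)_++(J_A-J_A')\big(S_A^{(3)}\big)_-\nonumber\\
&+(K_A'+K_A)\big(S_A^{(1)}\big)_++(K_A'-K_A)\big(-(S_A^{(1)})_-\big)\Big]
\end{align}
belongs to $\al(\G)$. So does $\ex^{-s\He}$ for $s\ge0$, and Theorem \ref{Abst} applies. Taking $n=1$ and $W_1=Z_\pm,\ X_+,\ -X_-$ proves Theorem \ref{Comp}.

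Under {\bf (J)}, we may take $H'=H$. The choice $W_j=Z_j\otimes X_j+\ve_jX_j\otimes Z_j$ gives (\ref{Multi}). For any operators $O$ and $O'$,
\begin{align}
\tfrac12\lla O_-(s)O'_-(t)\rra_\beta=\la O(s)O'(t)\ra_\beta-\la O\ra_\beta\la O'\ra_\beta.
\end{align}
Since $Z_-$, $Z'_-$, $-X_-$ and $-X'_-$ lie in $\al(\G)$, we obtain (\ref{ZZ})--(\ref{ZX}). $\Box$

\subsection{Proof of Theorem \ref{Limit}}

We impose the boundary condition by a strong field, as in \cite{BLU1}. The last step is in the spirit of Lebowitz's inequalities for the Ising model \cite{Leb}.

The expectations in $\Omega_x$ that define $H_\Lambda^+$ are nonnegative, because $S_x^{(1)}$ has nonnegative entries in the standard basis. Thus $H_\Lambda^+$ is of the form (\ref{HXY}) and satisfies {\bf (J)}. For $\Lambda\subset\Lambda'$ and $g\ge0$, the pair
\begin{align}
H=H_{\Lambda'}^+-g\sum_{x\in\Lambda'\setminus\Lambda}S_x^{(3)},\qquad H'=H_{\Lambda'}^+
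\end{align}
satisfies the assumptions of Theorem \ref{Comp}. By Section \ref{Compl}, $\lla W\rra_\beta\ge0$ for every word $W$ in $\G$. Compressing $H_{\Lambda'}^+$ to the vectors $\Omega_x$, $x\in\Lambda'\setminus\Lambda$, gives $H_\Lambda^+$ plus a constant. Letting $g\to\infty$ and using Lemma \ref{Pin} (i), we find
\begin{align}
(\omega_\Lambda\otimes\omega_{\Lambda'})(W)\ge0\label{Order}
\end{align}
for every word $W$ whose letters sit in $\Lambda$.

By a diagonal argument, every sequence of volumes tending to $\BbbZ^d$ has a subsequence along which the states converge on all local observables. Let $\omega$ and $\omega'$ be two such limits. In (\ref{Order}), let first $\Lambda'$ and then $\Lambda$ tend to $\BbbZ^d$. Using the two subsequences in either order, we get
\begin{align}
(\omega\otimes\omega')(W)\ge0,\qquad(\omega'\otimes\omega)(W)\ge0
\end{align}
for all words $W$. Call a word odd if it has an odd number of letters of the form $(S_x^{(3)})_-$ or $-(S_x^{(1)})_-$. Exchanging the two copies reverses the sign of an odd word. Therefore $\omega\otimes\omega'$ vanishes on odd words.

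Let $O$ be any product of operators $S_x^{(1)}$ and $S_x^{(3)}$. By (\ref{Prod}), $O_-$ is a linear combination of odd words. Hence $\omega(O)-\omega'(O)=(\omega\otimes\omega')(O_-)=0$. These products span the local observables, since $S^{(1)}$ and $S^{(3)}$ generate the full matrix algebra at each site. Thus $\omega=\omega'$. $\Box$

\section{Quantum Heisenberg model}\label{SecH}

\subsection{Results}

Now all sites carry the same spin $S$. Fix real numbers $\gamma_1,\gamma_2,\gamma_3$, and consider
\begin{align}
H=-\sum_{\{x,y\}\subseteq\Lambda}J_{xy}\Phi_{xy}-\sum_{x\in\Lambda}h_xS_x^{(3)},\qquad\Phi_{xy}=\sum_{j=1}^3\gamma_jS_x^{(j)}S_y^{(j)}.\label{HXYZ}
\end{align}
By a {\it system} we mean a choice of $\Lambda$, $J_{xy}\ge0$, $h_x\ge0$ and $\beta>0$. We assume
\begin{itemize}
\item[{\bf (G)}] $\gamma_1\ge|\gamma_2|$ and $\gamma_3>0$.
\end{itemize}
The isotropic Heisenberg ferromagnet is the case $\gamma_1=\gamma_2=\gamma_3=1$.

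There are two truncated functions, built from the equal-time and the Duhamel two-point function:
\begin{align}
\la O;O'\ra_\beta&=\la OO'\ra_\beta-\la O\ra_\beta\la O'\ra_\beta,\\
(O;O')_\beta&=(O,O')_\beta-\la O\ra_\beta\la O'\ra_\beta,\qquad(O,O')_\beta=\int_0^1\la O\,O'(\beta s)\ra_\beta\,ds.
\end{align}
The second one is symmetric in $O$ and $O'$, and it governs monotonicity. Indeed, $\beta(O;O')_\beta$ is the derivative at $\lambda=0$ of the thermal average of $O$ for $H-\lambda O'$.

\begin{Thm}\label{Class}
Assume {\bf (G)}. For every spin $S$, the following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $\gamma_2=0$.
\item[{\rm (b)}] $\la S_A^{(3)};S_B^{(3)}\ra_\beta\ge0$ for all systems and all $A,B$.
\item[{\rm (c)}] $(S_A^{(3)};S_B^{(3)})_\beta\ge0$ and $(S_A^{(3)};S_B^{(1)})_\beta\le0$ for all systems and all $A,B$.
\end{itemize}
If $\gamma_2\ne0$, then there is a system with at most three sites in which $\la S_x^{(3)};S_z^{(3)}\ra_\beta<0$ for some $x,z$.
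\end{Thm}

Statement (b) is the literal analogue of (\ref{GII}). Statement (c) is the monotonicity in the couplings whose extension to the Heisenberg ferromagnet is asked about in \cite{BLU2}. For spin $1/2$, two weaker statements fail as well.

\begin{Thm}\label{Half}
Assume {\bf (G)}, $\gamma_2>0$ and $S=1/2$. Write $\sigma_x=2S_x^{(3)}$.
\begin{itemize}
\item[{\rm (i)}] There is an open chain of five sites, in zero field, such that
\begin{align}
\la\sigma_1\sigma_5\ra_\beta<\la\sigma_1\sigma_2\ra_\beta\la\sigma_2\sigma_5\ra_\beta.
\end{align}
\item[{\rm (ii)}] There is a ring of six sites, with a field only at site $6$, such that
\begin{align}
\frac{\partial}{\partial h_6}\la\sigma_3\sigma_5\ra_\beta<0.
\end{align}
\end{itemize}
\end{Thm}

\subsection{Preliminaries}

From now on $\beta=1$, and we drop it from the notation. We write $\tr$ for the normalized trace and put $c=S(S+1)/3$.

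In zero field, rotating all spins by $\pi$ about a coordinate axis leaves $H$ invariant and reverses the other two components. This gives a selection rule.
\begin{itemize}
\item[{\bf (R)}] Consider a product of time-evolved spin components with $n_j$ factors of component $j$. Its zero-field average vanishes unless $n_1\equiv n_2\equiv n_3 \pmod 2$.
\end{itemize}

\subsubsection{A site in a strong field}

Let $H_0$ be a zero-field Hamiltonian of the form (\ref{HXYZ}) on $\Lambda_0$, and let $Y\subseteq\Lambda_0$. We attach a new site $z$ by setting
\begin{align}
H=H_0-\delta\sum_{x\in Y}\Phi_{xz}-gS_z^{(3)}.
\end{align}
Put $\Sigma^{(j)}=\sum_{x\in Y}S_x^{(j)}$ and $L=\gamma_1\Sigma^{(1)}+i\gamma_2\Sigma^{(2)}$. Then
\begin{align}
L^*L=\gamma_1^2\big(\Sigma^{(1)}\big)^2+\gamma_2^2\big(\Sigma^{(2)}\big)^2-\gamma_1\gamma_2\Sigma^{(3)},\label{LL}
\end{align}
and $LL^*$ is the same expression with the last sign reversed. In the next lemma, the subscript $0$ refers to $H_0$.

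\begin{lemm}\label{Strong}
For every operator $O$ acting on $\Lambda_0$,
\begin{align}
\lim_{\delta\downarrow0}\lim_{g\to\infty}\frac{2g^2}{S\delta^2}\,\la O;S_z^{(3)}\ra&=\la O\ra_0\la L^*L\ra_0-\la L^*OL\ra_0,\label{StrongE}\\
\lim_{\delta\downarrow0}\lim_{g\to\infty}\frac{2g^2}{S\delta^2}\,(O;S_z^{(3)})&=-(O;L^*L)_0.\label{StrongD}
\end{align}
\end{lemm}
\Proof Let $|m\ra$ be the standard eigenvectors of $S_z^{(3)}$. We have $S_z^{(1)}|S\ra=\sqrt{S/2}\,|S-1\ra$ and $S_z^{(2)}|S\ra=i\sqrt{S/2}\,|S-1\ra$. Apply Lemma \ref{Pin} with $N=S-S_z^{(3)}$ and $K=H_0-\delta\sum_{x\in Y}\Phi_{xz}$. In the notation of that lemma,
\begin{align}
H_\infty=H_0-\delta\gamma_3S\Sigma^{(3)},\qquad W=-\delta\sqrt{S/2}\;L\otimes|S-1\ra\la S|.
\end{align}
Using the lemma for $O$ and for $\one$, we see that the limits $g\to\infty$ equal the right sides of (\ref{StrongE}) and (\ref{StrongD}) with $H_0$ replaced by $H_\infty$. Finally, $H_\infty\to H_0$ as $\delta\downarrow0$. $\Box$

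\subsubsection{Weak bonds}

We use the Dyson expansion. Let $H=H_0-V$, let $0\le t\le1$, and write $O[r]=\ex^{-rH_0}O\,\ex^{rH_0}$. Then
\begin{align}
\Tr\big[O\,\ex^{-tH}O'\ex^{-(1-t)H}\big]=\sum_{k\ge0}\frac1{k!}\int_{[0,1]^k}\Tr\Big[\mathsf{T}\big\{O[0]\,O'[t]\,V[r_1]\cdots V[r_k]\big\}\ex^{-H_0}\Big]dr,\label{Dyson}
\end{align}
where $\mathsf{T}$ arranges the factors by increasing time from left to right.

For a single spin, $\tr\,S^{(j)}=0$ and $\tr[S^{(j)}S^{(k)}]=c\,\delta_{jk}$. Also, $\tr[S^{(j)}S^{(k)}S^{(l)}]$ is totally antisymmetric, with $\tr[S^{(1)}S^{(2)}S^{(3)}]=ic/2$. Thus a spin on which $H_0$ does not act satisfies
\begin{align}
\tr\,\mathsf{T}\big\{S^{(1)}[r_1]S^{(2)}[r_2]S^{(3)}[r_3]\big\}=\frac{ic}{2}\chi(r_1,r_2,r_3),\label{Three}
\end{align}
where $\chi=\pm1$ is the sign of the permutation that sorts $r_1,r_2,r_3$.

Let $b$ be the $1$-periodic function with $b(t)=1-2t$ on $[0,1)$. Elementary integrations give, for $0<t<1$,
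\begin{align}
&\int_0^1\chi(r_1,r,r_3)\,dr=b(r_1-r_3),\qquad\int_0^1\!\!\int_0^1\chi(0,r,r')\chi(t,r,r')\,dr\,dr'=b(t)^2,\label{Int1}\\
&\int_0^1b(t+s)b(s)\,ds=\frac{b(t)^2}{2}-\frac16,\qquad\int_0^1b^2=\frac13,\qquad\int_0^1b^4=\frac15.\label{Int2}
\end{align}
For the second formula, note that the integrand is $-1$ precisely when exactly one of $r,r'$ lies in $(0,t)$.

For two sites with $H=-J\Phi_{12}$, put $C_J^{(j)}(t)=\la S_1^{(j)}S_2^{(j)}(t)\ra$ for $0\le t\le1$. By symmetry, $C_J^{(j)}(t)=C_J^{(j)}(1-t)$. We extend this function periodically.

\begin{lemm}\label{Pair}
Let $\{j,k,l\}=\{1,2,3\}$. As $J\to0$, uniformly in $t\in[0,1]$,
\begin{align}
C_J^{(j)}(t)&=c^2\gamma_jJ-\frac{c^2}{4}\gamma_k\gamma_lJ^2b(t)^2+O(J^3),\label{CJ}\\
\la S_1^{(j)}S_1^{(j)}(t)\ra&=c+O(J^2).\label{Auto}
\end{align}
\end{lemm}
\Proof Use (\ref{Dyson}) with $H_0=0$, and note that $\tr\,\ex^{-H}=1+O(J^2)$. The first-order term of $C_J^{(j)}$ is $c^2\gamma_jJ$. At second order, the two bonds must carry the components $k$ and $l$, in either order. By (\ref{Three}) and (\ref{Int1}), each order contributes $\frac12J^2\gamma_k\gamma_l(ic/2)^2b(t)^2$. This gives (\ref{CJ}). In (\ref{Auto}), the first-order term vanishes because the spin at site $2$ is traceless. $\Box$

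\begin{Prop}\label{Five}
Consider the open chain $\{1,\dots,5\}$ in zero field, with $J_{12}=J$ and $J_{23}=J_{34}=J_{45}=\ve$. Let $\{j,k\}=\{1,2\}$. Then
\begin{align}
\lim_{\ve\to0}\ve^{-3}\big(S_3^{(3)}S_5^{(3)};S_1^{(j)}S_5^{(j)}\big)=\frac{c^5}{360}\gamma_j\gamma_k^3\gamma_3J^2+O(J^3)\qquad(J\to0).
\end{align}
\end{Prop}
\Proof We do not use {\bf (G)}. A rotation by $\pi/2$ about the third axis exchanges $\gamma_1$ and $\gamma_2$, so it suffices to take $j=1$.

Apply (\ref{Dyson}) with $H_0=-J\Phi_{12}$. Place $S_1^{(1)}S_5^{(1)}$ at time $0$ and $S_3^{(3)}S_5^{(3)}$ at time $s$. For $x=2,3,4$, apply {\bf (R)} to the sites $1,\dots,x$. Bonds inside this set do not affect the parities. The observables contribute $(n_1,n_2,n_3)=(1,0,0)$ for $x=2$, and $(1,0,1)$ for $x=3,4$. Hence each of the three weak bonds must occur. At order $\ve^3$, the bonds $\{2,3\}$, $\{3,4\}$, $\{4,5\}$ occur once each and carry the components $1$, $2$, $2$. The same rule gives $\la S_3^{(3)}S_5^{(3)}\ra\la S_1^{(1)}S_5^{(1)}\ra=O(\ve^5)$.

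Let $t,r,r'$ be the times of the three bonds. The trace factorizes over $\{1,2\}$, $\{3\}$, $\{4\}$, $\{5\}$. The required limit is therefore
\begin{align}
&\gamma_1\gamma_2^2\int_{[0,1]^4}C_J^{(1)}(t)\cdot\frac{ic}{2}\chi(t,r,s)\cdot c\cdot\frac{ic}{2}\chi(0,r',s)\,dr\,dr'\,ds\,dt\nonumber\\
&\qquad=-\frac{c^3}{4}\gamma_1\gamma_2^2\int_0^1C_J^{(1)}(t)\Big(\frac{b(t)^2}{2}-\frac16\Big)dt,
\end{align}
by (\ref{Int1}) and (\ref{Int2}). Now insert (\ref{CJ}). The term linear in $J$ integrates to zero. The quadratic term gives the stated coefficient, because $\int_0^1b^2(\frac12b^2-\frac16)=\frac1{10}-\frac1{18}=\frac2{45}$. $\Box$

\subsection{Proof of Theorem \ref{Class}}

If $\gamma_2=0$, then $H$ is of the form (\ref{HXY}) and satisfies {\bf (J)}. So (b) and (c) follow from (\ref{ZZ}) and (\ref{ZX}). Assume from now on that $\gamma_2\ne0$. Then $\gamma_1>0$ by {\bf (G)}.

Apply Lemma \ref{Strong} with $\Lambda_0=Y=\{x\}$, $H_0=0$ and $O=S_x^{(3)}$. By (\ref{LL}) and {\bf (R)}, the right sides of (\ref{StrongE}) and (\ref{StrongD}) are, respectively,
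\begin{align}
-\tr\big[S^{(3)}LL^*\big]=-\gamma_1\gamma_2c,\qquad-\tr\big[S^{(3)}L^*L\big]=\gamma_1\gamma_2c.\label{TwoSite}
\end{align}

\noindent{\it The case $\gamma_2>0$.} The first number in (\ref{TwoSite}) is negative. Hence $\la S_x^{(3)};S_z^{(3)}\ra<0$ if we take $\delta$ small and then $g$ large, and (b) fails on two sites. In Proposition \ref{Five} with $j=1$, take $J$ small and then $\ve$ small. This gives $(S_3^{(3)}S_5^{(3)};S_1^{(1)}S_5^{(1)})>0$, so (c) fails.
\medskip

\noindent{\it The case $\gamma_2<0$.} The second number in (\ref{TwoSite}) is negative. Hence $(S_x^{(3)};S_z^{(3)})<0$ for suitable $\delta$ and $g$, and (c) fails on two sites. For (b), take $\Lambda_0=\{x,y\}$, $H_0=-J\Phi_{xy}$, $Y=\{y\}$ and $O=S_x^{(3)}$. Now $O$ commutes with $L$. By (\ref{LL}), {\bf (R)} and (\ref{CJ}), the right side of (\ref{StrongE}) is
\begin{align}
\gamma_1\gamma_2\la S_x^{(3)}S_y^{(3)}\ra_0=\gamma_1\gamma_2\gamma_3c^2J+O(J^2).
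\end{align}
This is negative for small $J>0$, so (b) fails on three sites. $\Box$

\subsection{Proof of Theorem \ref{Half}}

\noindent{\it Proof of} (i). Take $J_{12}=\ve$, $J_{23}=J^2$, $J_{34}=\delta$ and $J_{45}=J$. Abbreviate $S_x^{(3)}$ to $Z_x$. Since $c=1/4$, we must show that
\begin{align}
\Delta=c\,\la Z_1Z_5\ra-\la Z_1Z_2\ra\la Z_2Z_5\ra
\end{align}
can be negative. By {\bf (R)}, $\la Z_1Z_2\ra$ vanishes at $\ve=0$, $\la Z_2Z_5\ra$ vanishes at $\delta=0$, and $\la Z_1Z_5\ra$ vanishes in both cases. All three are real analytic in $(\ve,\delta)$.

Put $C=C^{(3)}_{J^2}$ and $C'=C^{(3)}_J$, and let all integrals run over $[0,1]$. Apply (\ref{Dyson}) with $H_0=-J^2\Phi_{23}-J\Phi_{45}$. At leading order the weak bonds carry the component $3$, by {\bf (R)}. As $\ve,\delta\to0$ with $J$ fixed, we get
\begin{align}
\frac{\la Z_1Z_5\ra}{\ve\delta}\to\gamma_3^2c\int C\int C',\qquad
\frac{\la Z_1Z_2\ra}{\ve}\to\gamma_3c\,a,\qquad
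\frac{\la Z_2Z_5\ra}{\delta}\to\gamma_3\int CC'.
\end{align}
Here $a=(Z_2,Z_2)$ is computed with $H_0$, and $a=c+O(J^4)$ by (\ref{Auto}). Since $\int CC'=O(J^3)$,
\begin{align}
\lim_{\ve,\delta\to0}\frac{\Delta}{\ve\delta}=-\gamma_3^2c^2\Big(\int CC'-\int C\int C'\Big)+O(J^7).
\end{align}
The bracket does not change if we add constants to $C$ and $C'$. By (\ref{CJ}) and (\ref{Int2}), it equals
\begin{align}
\frac{c^4}{16}\gamma_1^2\gamma_2^2J^6\Big(\frac15-\frac19\Big)+O(J^7).
\end{align}
The limit is therefore $-\frac{c^6}{180}(\gamma_1\gamma_2\gamma_3)^2J^6+O(J^7)$. It is negative for small $J>0$. $\Box$
\medskip

\noindent{\it Proof of} (ii). Let $H_0$ be the chain of Proposition \ref{Five}, and let $O=S_3^{(3)}S_5^{(3)}$. Choose $J$ and then $\ve$ so small that $(O;S_1^{(j)}S_5^{(j)})_0>0$ for both $j=1$ and $j=2$. Attach the site $z=6$ to $Y=\{1,5\}$.

For spin $1/2$, we have $(\Sigma^{(j)})^2=\frac12+2S_1^{(j)}S_5^{(j)}$. Also $(O;\Sigma^{(3)})_0=0$ by {\bf (R)}. Thus (\ref{LL}) gives
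\begin{align}
(O;L^*L)_0=2\sum_{j=1}^2\gamma_j^2\big(O;S_1^{(j)}S_5^{(j)}\big)_0>0.
\end{align}
By (\ref{StrongD}), $\partial\la O\ra/\partial h_6=(O;S_6^{(3)})$ is negative if we take $\delta$ small and then $h_6=g$ large. $\Box$

\section{Concluding remarks}\label{SecC}

Within the family (\ref{HXYZ}), Theorem \ref{Class} shows that the validity of the second Griffiths inequality does not depend on the spin. It depends only on whether two or three components are coupled. Since the inequality holds for the classical Heisenberg ferromagnet, its failure is a quantum effect. In our examples it comes from the commutator terms in (\ref{LL}) and (\ref{Three}).

Some weaker statements are not decided here. Let $\gamma_2>0$.
\begin{itemize}
\item For any spin, we do not know whether the magnetization $\la S_x^{(3)}\ra_\beta$ is nondecreasing in each $h_y$. For $\gamma_2<0$ it is not, by (\ref{TwoSite}).
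\item For $S\ge1$, we do not know whether (b) of Theorem \ref{Class} holds in zero field, or whether the first half of (c) holds by itself. Theorem \ref{Half} excludes both for $S=1/2$.
\end{itemize}
Our counterexamples also use inhomogeneous couplings or fields. They do not exclude inequalities for translation-invariant systems.

\appendix
\section{The strong-field limit}\label{App}

Let $K$ and $N$ be self-adjoint operators on a finite-dimensional Hilbert space. Assume that the spectrum of $N$ lies in $\BbbN_0$ and contains $0$. Let $P$ be the orthogonal projection onto $\ker N$, and set
\begin{align}
H_g=K+gN,\qquad H_\infty=PKP\restriction\ker N,\qquad W=(\one-P)KP.
\end{align}
We take $\beta=1$, which is no restriction. In this appendix, the subscripts $g$ and $\infty$ refer to $H_g$ and $H_\infty$. In averages for $H_\infty$, an operator $O$ stands for $POP$.

\begin{lemm}\label{Pin}
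As $g\to\infty$, the following hold.
\begin{itemize}
\item[{\rm (i)}] $\la O\ra_g\to\la O\ra_\infty$ for every $O$.
\item[{\rm (ii)}] If $NW=W$ and $O$ commutes with $N$, then
\begin{align}
g^2\la ON\ra_g\to\la W^*OW\ra_\infty,\qquad g^2(O,N)_g\to(O,W^*W)_\infty.
\end{align}
\end{itemize}
\end{lemm}
\Proof Put $\eta=1/g$. Let $\Pi$ be the spectral projection of $N+\eta K$ for the interval $(-\frac12,\frac12)$. For small $\eta$ it is analytic in $\eta$, and $\Pi=P+\mathcal{O}(\eta)$ \cite[Chapter II]{Kato}. Hence $U=\Pi P(P\Pi P)^{-1/2}$ is an isometry from $\ker N$ onto the range of $\Pi$, and $U=P+\mathcal{O}(\eta)$.

Let $h=U^*H_gU$. Since $N^{1/2}U=\mathcal{O}(\eta)$, we have $h=H_\infty+\mathcal{O}(\eta)$. Moreover,
\begin{align}
\ex^{-sH_g}=U\ex^{-sh}U^*+R(s),\qquad R(s)=(\one-\Pi)\ex^{-sH_g},\qquad\|R(s)\|\le\ex^{-sg/2}\label{Split}
\end{align}
for $s\ge0$. Taking $s=1$ proves (i).

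For (ii), the identity $H_gU=Uh$ gives
\begin{align}
NU=\eta(Uh-KU)=-\eta W+\mathcal{O}(\eta^2).
\end{align}
Let $N^{-1}$ denote the inverse of $N$ on $(\ker N)^\perp$, extended by zero. Then $N^{-1}W=W$, and
\begin{align}
U^*ONU=(NU)^*ON^{-1}(NU)=\eta^2W^*OW+\mathcal{O}(\eta^3).\label{Second}
\end{align}
Together with (\ref{Split}), this proves the first limit.

For the second limit, insert (\ref{Split}) twice into $\int_0^1\Tr[O\,\ex^{-sH_g}N\ex^{-(1-s)H_g}]\,ds$. By (\ref{Second}) with $O=\one$, the term without $R$ is
\begin{align}
\eta^2\int_0^1\Tr\big[POP\,\ex^{-sH_\infty}W^*W\ex^{-(1-s)H_\infty}\big]\,ds+\mathcal{O}(\eta^3).
\end{align}
The term with two factors $R$ is $\mathcal{O}(\ex^{-g/2})$. Each mixed term contains one block of $O$ and one block of $N$ between the ranges of $\Pi$ and $\one-\Pi$. Both blocks are $\mathcal{O}(\eta)$, because $O$ and $N$ commute with $P$. Since $\int_0^1\|R(s)\|\,ds\le2\eta$, the mixed terms are $\mathcal{O}(\eta^3)$. Dividing by $\Tr\,\ex^{-H_g}$ completes the proof. $\Box$

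\end{document}
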